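\documentclass[10pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\FFbar}{\overline{\FF}}
\newcommand{\calA}{\mathcal A}
\newcommand{\calM}{\mathcal M}
\newcommand{\calQ}{\mathcal Q}
\newcommand{\calS}{\mathcal S}
\newcommand{\calT}{\mathcal T}
\newcommand{\calX}{\mathcal X}
\newcommand{\OO}{\mathcal O}
\newcommand{\p}{\mathfrak p}
\newcommand{\h}{\mathfrak h}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
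\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\tr}{tr}
\newcommand{\defi}[1]{\textsf{#1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\begin{document}

\title{Genus two curves and large outer Galois images}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A curve over a number field is $\ell$-monodromically full if the image of the Galois action on its pro-$\ell$ fundamental group contains the image of the mapping class group. Matsumoto and Tamagawa asked whether fullness at one prime forces fullness at all but finitely many primes, as it does in Serre's open image theorem. We prove this for every curve of genus $2$ whose stable reduction is singular at some place. Such a curve is full at almost all primes exactly when its Jacobian has geometric endomorphism ring $\ZZ$. We also show that almost all curves of genus $2$ are full at every prime simultaneously.
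\end{abstract}

\maketitle

\section{Introduction}

Fix a number field $K$, an algebraic closure $\Kbar\subseteq\CC$, and a smooth projective geometrically connected curve $X$ of genus $2$ over $K$. Let $J$ be the Jacobian of $X$ and put $\Gal_K:=\Gal(\Kbar/K)$. For a prime $\ell$, let $\Pi_\ell$ be the maximal pro-$\ell$ quotient of $\pi_1(X_{\Kbar})$. There is a natural outer action
\[
\rho_{X,\ell}\colon \Gal_K\to\Out(\Pi_\ell).
\]
On the abelianization of $\Pi_\ell$, it induces the usual representation on the Tate module of $J$.

Moduli theory limits the size of the image. Let $\calM$ be the moduli stack of smooth curves of genus $2$. The universal curve gives a homomorphism $\pi_1(\calM_K)\to\Out(\Pi_\ell)$, and $\rho_{X,\ell}$ is its specialization at $X$. Let $\calA_\ell$ be the image of $\pi_1(\calM_K)$ and let $\Gamma_\ell$ be the image of $\pi_1(\calM_{\Kbar})$. The group $\pi_1(\calM_{\Kbar})$ is the profinite completion of the mapping class group $\Gamma$ of a closed oriented surface of genus $2$, cf.~\cite{Oda}.

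We say that $X$ is \defi{$\ell$-monodromically full} if $\rho_{X,\ell}(\Gal_K)\supseteq\Gamma_\ell$, or equivalently if $\rho_{X,\ell}(\Gal_K)=\calA_\ell$. We say that $X$ is \defi{quasi-$\ell$-monodromically full} if $\rho_{X,\ell}(\Gal_K)$ contains an open subgroup of $\Gamma_\ell$. These definitions make sense for every hyperbolic curve. Matsumoto and Tamagawa asked whether conditions (a), (b) and (c) below are equivalent; see \cite{MT} and the formulation in \cite{Hoshi13}. Their question asks for a non-abelian version of Serre's open image theorem \cite{Serre72}.

\begin{thm}\label{T:main}
Let $X$ be a curve of genus $2$ over a number field $K$. Suppose that $X$ does not have potentially good reduction at every finite place. Then the following are equivalent:
\begin{enumerate}
\item[(a)] $X$ is quasi-$\ell$-monodromically full for some prime $\ell$,
\item[(b)] $X$ is $\ell$-monodromically full for some prime $\ell$,
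\item[(c)] $X$ is $\ell$-monodromically full for all but finitely many primes $\ell$,
\item[(d)] $\End(J_{\Kbar})=\ZZ$.
\end{enumerate}
\end{thm}

The hypothesis is the analogue, for genus $2$, of having non-integral $j$-invariant. It concerns the curve, so the Jacobian is allowed to have good reduction everywhere. We do not settle the question for curves with potentially good reduction everywhere, nor for curves of larger genus; see Remark~\ref{R:higher genus}.

Theorem~\ref{T:main} is not a formal consequence of the open image theorem for $J$. The kernel of $\Gamma_\ell\to\Sp_4(\ZZ_\ell)$ comes from the Torelli group, which is free of infinite rank in genus $2$ \cite{Mess}, and the Tate module does not see it.

\subsection{Almost all curves}

Let $U\subseteq\mathbb A^7_K\subseteq\PP^7_K$ be the open subvariety of separable polynomials of degree $6$. For $f\in U(K)$, let $X_f$ be the genus $2$ curve $y^2=f(x)$. We order $\PP^7(K)$ by height, and the \defi{density} of a subset is the limit of its proportion among the points of bounded height.

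Let $\rho_X\colon\Gal_K\to\prod_\ell\Out(\Pi_\ell)$ be the product of the $\rho_{X,\ell}$; it is the outer action on the pronilpotent fundamental group. Its image lies in the image $\calA$ of $\pi_1(\calM_K)$.

\begin{thm}\label{T:density}
For all $f\in U(K)$ outside a set of density $0$, the curve $X_f$ is $\ell$-monodromically full for every prime $\ell$, and the index $[\calA:\rho_{X_f}(\Gal_K)]$ divides $10$.
\end{thm}

\subsection{The exceptional primes}

For all but one type of degeneration, we can say which primes must be excluded. Let $\p$ be a finite place of $K$, and choose a finite extension of $K_\p$ over which $X$ has a stable model. A node of the geometric special fiber has \defi{thickness} $e$ if the model is \'etale locally $uv=\varpi^e$ there, with $\varpi$ a uniformizer. Let $\delta_0$ and $\delta_1$ be the sums of the thicknesses of the non-separating and of the separating nodes, respectively.

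\begin{thm}\label{T:explicit}
Suppose that the geometric special fiber is not a union of two smooth rational curves meeting in three points. Let $\ell\geq5$ be a prime with $\p\nmid\ell$ and $\ell\nmid\delta_0+12\delta_1$. If the image of $\Gal_K$ acting on $J[\ell]$ contains $\Sp_4(\FF_\ell)$, then $X$ is $\ell$-monodromically full.
\end{thm}

\begin{example}
Let $X/\QQ$ be the curve $y^2=x^5-x+1$. Dieulefait \cite{Dieulefait} showed that the Galois image on $J[\ell]$ is $\GSp_4(\FF_\ell)$ for all odd $\ell$, assuming the modularity conjecture later proved in \cite{KW}. The quintic has discriminant $19\cdot151$. By Lemma~\ref{L:node}, we have $(\delta_0,\delta_1)=(1,0)$ at both $19$ and $151$. So $X$ is $\ell$-monodromically full for every $\ell\geq5$.
\end{example}

\subsection{Some earlier results}

Matsumoto and Tamagawa \cite{MT} used Hilbert's irreducibility theorem to construct $\ell$-monodromically full curves over number fields for each given $\ell$. That argument, which we recall in Lemma~\ref{L:HIT}, treats finitely many primes at a time. The terminology is Hoshi's \cite{Hoshi11}. He studied their question for punctured curves of genus $0$ and found that the answer there can be negative \cite{Hoshi13}. We know of no earlier example of a projective hyperbolic curve over a number field that satisfies (c).

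In genus at least $3$, Hain and Matsumoto \cite{HM} related the size of the Galois image to the $\ell$-adic class of the Ceresa cycle. In genus $2$, Watanabe \cite{Watanabe}, using work of Petersen, showed that the unipotent radical of the relative completion of $\Gamma$ is generated by one irreducible representation, of dimension $14$. Proposition~\ref{P:degree two} is a counterpart of this in characteristic $\ell$. It cannot be obtained by reducing modulo large primes, since the representations to be excluded grow with $\ell$.

For linear representations, the use of inertia at a bad place goes back to Serre's treatment of elliptic curves with non-integral $j$-invariant \cite[Ch.~IV]{Serre68}; see \cite{Hall} for higher dimensions. Linear analogues of Theorem~\ref{T:density} are due to Duke \cite{Duke}, to Landesman, Swaminathan, Tao and Xu \cite{LSTX}, and for arbitrary families to Zywina \cite{Zywina}. We use Zywina's theorem in \S\ref{S:density}.

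\subsection{Overview}

In \S\ref{S:groups}, we recall that inertia at a degenerate place supplies a product $\tau$ of commuting Dehn twists. Suppose that the image modulo $\ell$ is large but $X$ is not $\ell$-monodromically full. In \S\ref{S:reduction}, we construct a cocycle on $\Gamma$, with values in a simple $\Sp_4(\FF_\ell)$-module $V$, that vanishes on $\tau$ but not on a separating twist. The rest of the argument shows that there is no such cocycle.

In \S\ref{S:splittings}, we realize the dual of $V$ as a space of polynomials of some degree $d\leq\ell-1$ on a quadric. In \S\ref{S:Shimura}, we restrict the cocycle to a compact Shimura curve and find that $d=2$ when $\ell$ is large. In \S\ref{S:twists}, we evaluate the cocycle on $\tau$. The theorems are deduced in \S\ref{S:main proof} and \S\ref{S:density}.

\subsection{Notation}

Subgroups of profinite groups are closed, and generation is topological. We write $T_c$ for the Dehn twist about a simple closed curve $c$. A \defi{multitwist} is a product $\prod_{i=1}^rT_{c_i}^{e_i}$ with $r\geq1$ and all $e_i\geq1$, where the $c_i$ are disjoint, essential and pairwise non-isotopic. We fix an essential separating curve $s$. A \defi{cocycle} is a map $z$ satisfying $z(gh)=z(g)+g\,z(h)$. When $\ell$ is understood, we put $S:=\Sp_4(\FF_\ell)$.

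\section{Pro-$\ell$ monodromy groups}\label{S:groups}

We use the following standard facts, for which see \cite{FM}. The group $\Gamma$ is generated by the twists about a chain of five curves, and its abelianization is $\ZZ/10\ZZ$. The map $\Gamma\to\Sp_4(\ZZ)$ is surjective, and by work of Birman and Powell its kernel is generated by the conjugates of $T_s$. If $a$ and $a'$ meet once and $s'$ bounds a regular neighborhood of $a\cup a'$, then
\begin{equation}\label{E:chain}
T_aT_{a'}T_a=T_{a'}T_aT_{a'}\quad\text{and}\quad(T_aT_{a'})^6=T_{s'}.
\end{equation}
We also use that the kernel of $\Out(\Pi_\ell)\to\GL_4(\FF_\ell)$ is a pro-$\ell$ group.

\begin{lemma}\label{L:Torelli}
The kernel $\calT_\ell$ of $\Gamma_\ell\to\Sp_4(\ZZ_\ell)$ is generated by the conjugates of $T_s$.
\end{lemma}
\begin{proof}
Let $N$ be the subgroup they generate. Then $\Gamma_\ell/N$ is a quotient of the profinite completion of $\Sp_4(\ZZ)$, which is $\prod_p\Sp_4(\ZZ_p)$ by the congruence subgroup property \cite{BMS}. So $\calT_\ell/N$ is a pro-$\ell$ quotient of $\prod_{p\neq\ell}\Sp_4(\ZZ_p)$. It is trivial, because $\Sp_4(\ZZ_p)$ is generated by its pro-$p$ subgroups.
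\end{proof}

\begin{lemma}\label{L:geometric part}
The group $\calA_\ell/\Gamma_\ell$ has a normal pro-$\ell$ subgroup with abelian quotient. If $\ell$ is odd and the Galois image on $J[\ell]$ contains $S$, then $\rho_{X,\ell}(\Gal_K)\cap\Gamma_\ell$ maps onto $S$.
\end{lemma}
\begin{proof}
The map $\calA_\ell\to\GSp_4(\FF_\ell)$ has pro-$\ell$ kernel and sends $\Gamma_\ell$ onto $S$. This gives the first assertion. It follows that the image of $\rho_{X,\ell}(\Gal_K)\cap\Gamma_\ell$ is a normal subgroup of the Galois image on $J[\ell]$ with solvable quotient. It therefore contains the perfect group $S$.
\end{proof}

Now suppose that the stable reduction of $X$ at $\p$ is singular. Choose a stable model over a finite extension $L$ of $K_\p$, and let $e_1,\ldots,e_r$ be the thicknesses of its nodes. Choose disjoint curves $c_1,\ldots,c_r$ whose contraction gives a nodal surface with the same dual graph, and the same genera of components, as the special fiber. Define $\tau:=\prod_iT_{c_i}^{e_i}$; it does not depend on $\ell$. The next lemma is the non-abelian Picard--Lefschetz formula, cf.~\cite{AMO}, in the form that we need.

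\begin{lemma}\label{L:inertia}
If $\p\nmid\ell$, then there is a $\sigma\in\Out(\Pi_\ell)$ normalizing $\Gamma_\ell$ such that $\sigma\tau\sigma^{-1}\in\rho_{X,\ell}(\Gal_K)$.
\end{lemma}
\begin{proof}
The universal outer representation extends to $\pi_1(\calM_{\ZZ[1/\ell]})$ by \cite[Exp.~XIII]{SGA1}. This group is a quotient of $\pi_1(\calM_\QQ)$, so its image normalizes $\Gamma_\ell$.

Let $R$ be the strict henselization of the stack of stable curves over $\ZZ$ at our special fiber, and let $p$ be its residue characteristic. The ring $R$ is regular. The boundary is a relative normal crossings divisor $t_1\cdots t_r=0$, where $t_i$ smooths the $i$-th node. Its generic points have characteristic $0$, so Abhyankar's lemma \cite[Exp.~XIII, \S5]{SGA1} gives
\[
\pi_1\big(\Spec R[1/(t_1\cdots t_r)]\big)=\Big(\prod_{p'\neq p}\ZZ_{p'}(1)\Big)^r.
\]
The local fundamental group at the generic point of $t_1=\cdots=t_r=0$ surjects onto this group. That point has characteristic $0$, so we may compare with the complex topology. We find that the $r$ standard generators map to $T_{c_1},\ldots,T_{c_r}$, up to one simultaneous conjugation by an element of $\pi_1(\calM_{\ZZ[1/\ell]})$.

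The stable model pulls $t_i$ back to an element of valuation $e_i$. So a generator of the tame inertia group of $L$ maps to $(e_1,\ldots,e_r)$, and the lemma follows.
\end{proof}

\section{Main reduction}\label{S:reduction}

\begin{definition}
An \defi{essential cocycle modulo $\ell$} is a cocycle $z\colon\Gamma\to V$, with $V$ a simple $\FF_\ell[S]$-module, such that $z(T_s)\neq0$.
\end{definition}

\begin{prop}\label{P:reduction}
Let $\p$ and $\tau$ be as in \S\ref{S:groups}, and let $\ell\geq5$ be a prime with $\p\nmid\ell$. Suppose that the Galois image on $J[\ell]$ contains $S$, and that $z(\tau)\neq0$ for every essential cocycle $z$ modulo $\ell$. Then $X$ is $\ell$-monodromically full.
\end{prop}
\begin{proof}
Take $\sigma$ as in Lemma~\ref{L:inertia} and put $G:=\sigma^{-1}\rho_{X,\ell}(\Gal_K)\sigma\cap\Gamma_\ell$. This group contains $\tau$, and it maps onto $S$ by Lemma~\ref{L:geometric part}. No proper closed subgroup of $\Sp_4(\ZZ_\ell)$ maps onto $S$ \cite{LSTXlift}, so $\Gamma_\ell=\calT_\ell\,G$.

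Suppose that $G\neq\Gamma_\ell$. Let $\Phi$ be the Frattini subgroup of the pro-$\ell$ group $\calT_\ell$. Then $(G\cap\calT_\ell)\Phi$ is a proper subgroup of $\calT_\ell$. It is normalized by both $G$ and $\calT_\ell$, and hence by $\Gamma_\ell$. The quotient of $\calT_\ell$ by it is a non-zero profinite $\FF_\ell$-module with a continuous action of $\Sp_4(\ZZ_\ell)$. Choose a finite simple quotient $V=\calT_\ell/N$ of this module. The kernel of $\Sp_4(\ZZ_\ell)\to S$ is a normal pro-$\ell$ subgroup, so it acts trivially on $V$.

Since $G\cap\calT_\ell\subseteq N$, we have $\Gamma_\ell/N=V\rtimes(GN/N)$. Taking the $V$-component gives a cocycle $z$ that vanishes on $G$ and restricts to the quotient map on $\calT_\ell$. Lemma~\ref{L:Torelli} shows that $z(T_s)\neq0$. So $z$ restricts to an essential cocycle on $\Gamma$ with $z(\tau)=0$, contrary to our assumption. Therefore $G=\Gamma_\ell$, which proves the proposition since $\sigma$ normalizes $\Gamma_\ell$.
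\end{proof}

A surface of genus $2$ has two types of pants decomposition. Every multitwist is therefore of one of the two forms in the following proposition, which we prove in \S\ref{S:twists}.

\begin{prop}\label{P:twists}
Let $z$ be an essential cocycle modulo $\ell$.
\begin{enumerate}
\item[(i)] Let $\tau=T_a^iT_b^jT_{s'}^k$ with $i,j,k\geq0$, where $s'$ is separating and $a$ and $b$ are non-separating curves on opposite sides of $s'$. If $\ell\geq5$ and $\ell\nmid i+j+12k$, then $z(\tau)\neq0$.
\item[(ii)] Let $\tau=T_a^iT_b^jT_c^k$ with $i,j,k\geq1$, where $a$, $b$ and $c$ are disjoint, non-separating and pairwise non-isotopic. There is an absolute constant $\ell_0$ such that if $\ell\geq\ell_0$ and $\ell\nmid k(i+k)(j+k)(ij+jk+ki)$, then $z(\tau)\neq0$.
\end{enumerate}
\end{prop}

\begin{remark}\label{R:higher genus}
These arguments show that, for $\ell\geq5$, a subgroup of $\Gamma_\ell$ that maps onto $S$ and contains a Dehn twist is all of $\Gamma_\ell$. The corresponding statement fails in genus at least $3$, as one sees from the closure of the hyperelliptic mapping class group.
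\end{remark}

\section{Symplectic splittings}\label{S:splittings}

\subsection{A quadric}\label{SS:quadric}

Let $E$ be a symplectic space with symplectic basis $e_1,e_2,f_1,f_2$ over a field of characteristic not $2$. Let $\calQ$ be the space of self-adjoint endomorphisms of $E$ of trace $0$. Its elements are the matrices
\[
x=\begin{pmatrix}A&\beta\epsilon\\ \alpha\epsilon&A^t\end{pmatrix},\qquad
A=\begin{pmatrix}A_1&A_2\\A_3&-A_1\end{pmatrix},\qquad
\epsilon=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\]
The square of $x$ is the scalar
\[
q(x)=A_1^2+A_2A_3-\alpha\beta.
\]
Let $(\ ,\ )$ be the symmetric bilinear form with $(x,x)=q(x)$. The group $\Sp(E)$ acts on $\calQ$ by conjugation and preserves $q$.

Let $e\in\calQ$ be the vector with $\beta=1$ and all other coordinates $0$, so that $\alpha(x)=-2(x,e)$. The orbit of $e$ consists of all non-zero isotropic vectors. Indeed, the image of such a vector is a Lagrangian plane, and the stabilizer of the plane $L:=\langle e_1,e_2\rangle$ scales $e$ by the determinant on $L$.

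Define $\calX:=\{x\in\calQ:q(x)=1\}$. An element $x\in\calX$ acts as $1$ on a non-degenerate plane $P$ and as $-1$ on $P^\perp$. The group $\Sp(E)$ is transitive on $\calX$, and the stabilizer of $x$ is $H_x:=\SL(P)\times\SL(P^\perp)$.

For the rest of this section, the field is $\FF_\ell$ with $\ell$ odd.

\begin{lemma}\label{L:power}
Let $W$ be a non-zero $S$-stable space of even functions $\calX\to\FF_\ell$. Then $W$ contains $\alpha^d$ for some even integer $0\leq d\leq\ell-1$.
\end{lemma}
\begin{proof}
Let $N$ be the subgroup of $S$ that fixes $e_1$ and acts trivially on the plane $e_1^\perp/\FF_\ell e_1$; it has order $\ell^3$. For $x\in\calX$, let $y(x)$ be the image of $xe_1\in e_1^\perp$ in this plane. The map $y$ is surjective and $N$-invariant. Choose linear coordinates $(y_1,y_2)$ on the plane with $y_2(x)=\alpha(x)$.

We claim that every even $N$-invariant function on $\calX$ factors through $y$. If $y(x)=0$, then after replacing $x$ by $-x$ if needed we have $e_1\in P$. The group $N$ is transitive on the non-degenerate planes containing $e_1$, since it is transitive on the vectors that pair to $1$ with $e_1$.

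If $y(x)\neq0$, write $e_1=p+p'$ with non-zero $p\in P$ and $p'\in P^\perp$. Since $xe_1=2p-e_1$, the value $y(x)$ determines $p$ up to adding a multiple of $e_1$, and $N$ permutes these choices transitively. Given $p$, there are $\ell$ non-degenerate planes $P$ with $p\in P\subseteq(p')^\perp$. The transvections in the direction $e_1$ permute them without fixed points, and hence transitively. This proves the claim.

Let $W_1$ be the space of functions $F$ on the plane with $F\circ y\in W$. It is non-zero because $N$ is an $\ell$-group. It is stable under $\SL_2(\FF_\ell)$ and under scalars. Choose a non-zero $F\in W_1$ that is invariant under $(y_1,y_2)\mapsto(y_1+y_2,y_2)$ and is an eigenvector for the scalars. Write $\delta$ for the characteristic function of the origin. Then
\begin{equation}\label{E:F}
F=c_0\,\delta+c_1\,y_2^d+c_2\,y_1^d\,(1-y_2^{\ell-1})
\end{equation}
with $1\leq d\leq\ell-1$, where $c_0=0$ unless $d=\ell-1$. The space $W_1$ also contains
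\[
\sum_{t\in\FF_\ell}F(y_2,-y_1-ty_2)=
\begin{cases}c_2\,y_2^d&\text{if }d<\ell-1,\\(c_2-c_1)\,y_2^d&\text{if }d=\ell-1.\end{cases}
\]
So $\alpha^d\in W$, except possibly when $d=\ell-1$ and $c_1=c_2$.

In the remaining case, $F=c+c'\delta$ for constants $c$ and $c'$. If $c'=0$, then $W$ contains $\alpha^0=1$. Suppose that $c'\neq0$. For every line in $E$, the space $W$ contains the function equal to $c+c'$ if $x$ preserves the line and to $c$ otherwise. An element $x\in\calX$ preserves exactly two lines in $L$ if $\alpha(x)=0$, and none otherwise. Summing over the $\ell+1$ lines in $L$ shows that $c+2c'(1-\alpha^{\ell-1})\in W$. This function has the form \eqref{E:F} with $c_2-c_1=2c'\neq0$, so $\alpha^{\ell-1}\in W$. In every case the exponent is even, because the functions in $W$ are even.
\end{proof}

\subsection{The degree of a cocycle}\label{SS:degree}

Take $E$ to be the first homology of the surface with coefficients in $\FF_\ell$. An essential separating curve splits $E$ into two orthogonal planes, so it determines a pair $\pm x\in\calX$. Let $\pm x_0$ be the pair determined by $s$. The centralizer of $T_s$ in $\Gamma$ maps onto the stabilizer of $\{\pm x_0\}$ in $S$.

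Let $z\colon\Gamma\to V$ be an essential cocycle. Since $T_s$ acts trivially on $V$, we have $z(gT_sg^{-1})=g\,z(T_s)$. There is therefore an even $S$-equivariant map $\calX\to V$, $x\mapsto v_x$, such that $z(T_{s'})=v_x$ whenever the separating curve $s'$ determines $\pm x$. Sending a linear form $\lambda$ to the function $x\mapsto\lambda(v_x)$ identifies the dual of $V$ with a simple module $W$ of even functions on $\calX$.

By Lemma~\ref{L:power}, there is an even integer $0\leq d\leq\ell-1$ such that $W$ is spanned by the functions $(x,\xi)^d$, where $\xi\in\calQ$ is non-zero and isotropic. We fix such a $d$ and call it the \defi{degree} of $z$.

\begin{lemma}\label{L:functional}
For each $x\in\calX$, there is an $H_x$-invariant linear form $\lambda$ on $V$ with $\lambda(v_x)\neq0$.
\end{lemma}
\begin{proof}
The vector $v_x$ is non-zero and fixed by $H_x$. So it suffices to show that $W$, and hence $V$, is a semisimple $H_x$-module.

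As an $H_x$-module, $\calQ$ is isomorphic to $\FF_\ell\oplus(P\otimes P^\perp)$. Since $W$ consists of polynomials of degree $d$, it is a subquotient of a direct sum of modules $P^{\otimes m}\otimes(P^\perp)^{\otimes m}$ with $m\leq\ell-1$. The Clebsch--Gordan decomposition $P\otimes\Sym^nP\cong\Sym^{n+1}P\oplus\Sym^{n-1}P$ holds whenever $n+1<\ell$. So these modules are direct sums of modules $\Sym^nP\otimes\Sym^{n'}P^\perp$ with $n,n'\leq\ell-1$, which are simple.
\end{proof}

\begin{lemma}\label{L:span}
The space $W\otimes\FFbar_\ell$ contains $(x,\xi)^d$ for every isotropic $\xi\in\calQ\otimes\FFbar_\ell$.
\end{lemma}
\begin{proof}
By duality, it suffices to show that a form of degree $d$ that vanishes at all $\FF_\ell$-points of the quadric $q=0$ in $\PP^4$ vanishes on the whole quadric. For $x\in\calX$, the section of the quadric by $x^\perp\cong P\otimes P^\perp$ is isomorphic to $\PP^1\times\PP^1$ over $\FF_\ell$. The form has bidegree $(d,d)$ on this section and $d<\ell+1$, so it vanishes there. There are at least $\ell^2>d$ such hyperplane sections, so the form vanishes on the quadric.
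\end{proof}

\section{A Shimura curve}\label{S:Shimura}

The following is needed only for Proposition~\ref{P:twists}(ii).

\begin{prop}\label{P:degree two}
There is an absolute constant $\ell_0\geq7$ such that every essential cocycle modulo a prime $\ell\geq\ell_0$ has degree $2$.
\end{prop}

The idea is to intersect the locus of products of elliptic curves with a Shimura curve carrying a flat section of the coefficient system. For such intersection numbers in characteristic $0$, see Funke and Millson \cite{FunkeMillson}. Here we need only the relation in the fundamental group of a punctured surface.

\subsection{A residue formula}

Consider $\calQ$ over $\QQ$, where it has signature $(3,2)$. Using the coordinates $(A_1,A_2,A_3,\alpha,\beta)$, define
\[
u_1:=(1,2,2,0,0)\quad\text{and}\quad u_2:=(1,0,0,2,-2).
\]
We have $q(u_1)=q(u_2)=5$ and $(u_1,u_2)=1$. We use the same names for their reductions modulo $\ell$.

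\begin{lemma}\label{L:residue}
There are integers $M_+,M_-\geq0$, not both zero, with the following property. Let $z$ be an essential cocycle modulo an odd prime $\ell$, and let $W$ be as in \S\ref{SS:degree}. If $F$ is an even polynomial such that the function $F((x,u_1),(x,u_2))$ lies in $W\otimes\FFbar_\ell$, then
\[
M_+F(1,1)+M_-F(1,-1)=0.
\]
\end{lemma}
\begin{proof}
View the Siegel space $\h$ as the set of complex structures on $\RR^4$ that are polarized by the symplectic form. The elements of $\calQ_\RR$ commuting with a given point of $\h$ are the Hermitian endomorphisms of trace $0$. They form a positive definite subspace of dimension $3$, and every such subspace arises in this way.

Let $\calX_\ZZ\subseteq\calX$ be the set of involutions attached to orthogonal decompositions of $\ZZ^4$ into two planes. For $x\in\calX_\ZZ$, let $\h_x\subseteq\h$ be the divisor of complex structures that commute with $x$. The complement $\h^\circ$ of these divisors is the Torelli space of genus $2$, cf.~\cite{Mess}. Thus $\Gamma$ is the orbifold fundamental group of $\Sp_4(\ZZ)\backslash\h^\circ$, and a meridian of $\h_x$ is the twist about a separating curve that determines $\pm x$.

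The plane $R:=\langle u_1,u_2\rangle$ has the orthogonal basis $u_1+u_2$, $u_1-u_2$, whose norms are $12$ and $8$. Its orthogonal complement $R^\perp$ is anisotropic over $\QQ$. Indeed, if it were isotropic, then Witt cancellation would embed $R$ in the diagonal form $\langle1,1,-1\rangle$. Comparing determinants, the form $\langle2,3,-6\rangle$ would then be isotropic, which is false over $\QQ_3$.

Let $D\subseteq\h$ be the set of points that commute with $u_1$ and $u_2$; it is the hyperbolic plane attached to $R^\perp$. Let $\Lambda$ be the subgroup of the principal congruence subgroup of level $3$ that fixes $u_1$ and $u_2$. It is a torsion-free arithmetic subgroup of $\operatorname{Spin}(R^\perp)$, so $C:=\Lambda\backslash D$ is a compact Riemann surface.

Suppose that $D$ meets $\h_x$, and put $n_i:=(x,u_i)$. Since $x$ is congruent to the identity modulo $2$, the integers $n_1=A_1+A_2+A_3$ and $n_2=A_1+\alpha-\beta$ are odd. The span of $R$ and $x$ is positive definite, so the projection of $x$ to $R$ has norm
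\[
(5n_1^2-2n_1n_2+5n_2^2)/24\leq1.
\]
This forces $(n_1,n_2)$ to be $\pm(1,1)$ or $\pm(1,-1)$. The norm is then $1/3$ or $1/2$, so $x\notin R$ and $D\not\subseteq\h_x$. At least one $\h_x$ meets $D$, for example the one with $x=(1,0,0,0,0)$.

It follows that $C^\circ:=\Lambda\backslash(D\cap\h^\circ)$ is the complement in $C$ of a finite non-empty set of points. The homomorphism $\pi_1(C^\circ)\to\Gamma$ sends a loop around one of them to $T_{s'}^m$. Here $s'$ determines the relevant pair $\pm x$, and $m\geq1$ is the local intersection number of $D$ and $\h_x$. Let $M_+$ be the sum of these numbers $m$ over the punctures with $n_1=n_2$, and let $M_-$ be the sum over those with $n_1=-n_2$.

Finally, let $\lambda\colon V\to\FFbar_\ell$ be the linear form corresponding to the given function. It is invariant under $\Lambda$, so $\lambda\circ z$ induces a homomorphism $\pi_1(C^\circ)\to\FFbar_\ell$. Its value on the above loop is $mF(n_1,n_2)$. The loops around the punctures add up to zero in homology, and this gives the formula.
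\end{proof}

\subsection{Proof of Proposition~\ref{P:degree two}}

Take $\ell_0:=\max\{7,M_++M_-+1\}$, and let $z$ be an essential cocycle of degree $d$ modulo a prime $\ell\geq\ell_0$. We have $d\neq0$, since otherwise Lemma~\ref{L:residue} would apply to $F=1$.

Work over $\FFbar_\ell$ and define
\[
\eta_1:=\frac{u_1+u_2}{\sqrt{12}},\qquad\eta_2:=\frac{u_1-u_2}{\sqrt8},\qquad\xi_\pm:=\eta_1\pm\sqrt{-1}\,\eta_2.
\]
The vectors $\xi_\pm$ are isotropic and $(\xi_+,\xi_-)=2$. Put $\zeta:=(x,\xi_+)$ and $\nu:=(x,\xi_+)(x,\xi_-)$; the latter is the norm of the projection of $x$ to $R$. Lemma~\ref{L:span} shows that $\phi_1:=\zeta^d$ lies in $W\otimes\FFbar_\ell$.

Let $w$ be a unit vector orthogonal to $R$. The vector $\xi_++tw-\tfrac14t^2\xi_-$ is isotropic for all $t$. So $W\otimes\FFbar_\ell$ contains the coefficient of $t^2$ in $(x,\xi_++tw-\tfrac14t^2\xi_-)^d$, which is
\[
\binom d2\zeta^{d-2}(x,w)^2-\frac d4\,\zeta^{d-2}\nu.
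\]
Sum over an orthonormal basis of $R^\perp$, for which $\sum_w(x,w)^2=1-\nu$ on $\calX$, and divide by $d/4$. We find that $W\otimes\FFbar_\ell$ contains
\[
\phi_2:=\zeta^{d-2}\big(2(d-1)-(2d+1)\nu\big).
\]

Both $\phi_1$ and $\phi_2$ are even polynomials in $n_1=(x,u_1)$ and $n_2=(x,u_2)$. When $(n_1,n_2)=(1,1)$, we have $\zeta^2=\nu=1/3$ and hence $\phi_2=(4d-7)\phi_1$. When $(n_1,n_2)=(1,-1)$, we have $-\zeta^2=\nu=1/2$ and hence $\phi_2=(5-2d)\phi_1$. Define $m_+:=3^{-d/2}M_+$ and $m_-:=(-2)^{-d/2}M_-$ in $\FF_\ell$; they are not both zero. Lemma~\ref{L:residue} gives
\[
m_++m_-=0\quad\text{and}\quad(4d-7)m_++(5-2d)m_-=0.
\]
So $6(d-2)\equiv0\pmod\ell$, and therefore $d=2$. \qed

\section{Dehn twists}\label{S:twists}

In this section, we prove Proposition~\ref{P:twists}. Fix an essential cocycle $z\colon\Gamma\to V$ modulo a prime $\ell\geq5$.

\begin{lemma}\label{L:twelve}
Let $s'$ be a separating curve that determines $\pm x$, and let $\lambda$ be an $H_x$-invariant linear form on $V$. Then $\lambda\circ z$ is a homomorphism on the group generated by the twists about curves disjoint from $s'$. If $a$ is non-separating and disjoint from $s'$, then $\lambda(z(T_a))=\lambda(v_x)/12$.
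\end{lemma}
\begin{proof}
The group in question maps into $H_x$, which gives the first assertion. The curve $a$ lies in a one-holed torus bounded by $s'$. Choose a curve $a'$ in this torus that meets $a$ once, and apply the homomorphism to \eqref{E:chain}.
\end{proof}

\subsection{Proof of Proposition~\ref{P:twists}(i)}

Let $\pm x$ be determined by $s'$, and take $\lambda$ as in Lemma~\ref{L:functional}. By Lemma~\ref{L:twelve},
\[
\lambda(z(\tau))=\frac{i+j+12k}{12}\,\lambda(v_x),
\]
which is non-zero. \qed

\subsection{Proof of Proposition~\ref{P:twists}(ii)}

Take $\ell_0$ as in Proposition~\ref{P:degree two}, so that $z$ has degree $2$. Let $\calS$ be the space of self-adjoint operators of trace $0$ on $\calQ$. For isotropic $\xi$, the operator $(\cdot,\xi)\xi$ lies in $\calS$. These operators span $\calS$, since a quadratic form vanishing on all isotropic vectors is a multiple of $q$ by the proof of Lemma~\ref{L:span}. So $Z\mapsto(Zx,x)$ maps $\calS$ onto $W$.

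Dualizing with the trace pairing, we may view $V$ as a submodule of $\calS$ with $v_x=(\cdot,x)x-\tfrac15$. We identify an operator $Z$ with the symmetric bilinear form $Z(w,w'):=(Zw,w')$. The linear form $Z\mapsto Z(x,x)$ is $H_x$-invariant and takes the value $4/5$ at $v_x$.

Choose the symplectic basis so that $a$, $b$ and $c$ have classes $e_1$, $e_2$ and $\pm(e_1+e_2)$. With a suitable sign convention, the three twists act on $E$ by the matrices $\left(\begin{smallmatrix}1&Q\\0&1\end{smallmatrix}\right)$ with
\[
Q=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad\begin{pmatrix}0&0\\0&1\end{pmatrix},\qquad\begin{pmatrix}1&1\\1&1\end{pmatrix}.
\]
A matrix of this shape acts on $\calQ$ by
\begin{equation}\label{E:action}
(A,\alpha,\beta\epsilon)\mapsto(A+\alpha Q\epsilon,\ \alpha,\ \beta\epsilon+QA^t-AQ-\alpha Q\epsilon Q).
\end{equation}
Let $h$, $n_a$ and $n_b$ be the vectors with $\alpha=\beta=0$ and with $A$ equal to $\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$, $\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}0&0\\-1&0\end{smallmatrix}\right)$, respectively. Together with $e$, they form a basis of $e^\perp$. Let $e'$ be the vector with $\alpha=1$ and all other coordinates $0$, and put
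\[
n:=(i+k)n_a+(j+k)n_b-kh.
\]
By \eqref{E:action}, the elements $T_a$, $T_b$ and $\tau$ fix $e$ and act trivially on $e^\perp/\FF_\ell e$. Modulo $e$, they send $e'$ to $e'+n_a$, $e'+n_b$ and $e'+n$, respectively. The matrix $Q$ belonging to $\tau$ has determinant $ij+jk+ki\neq0$, so the image of $(\tau-1)^2$ on $\calQ$ is exactly $\FF_\ell e$.

Put $Z_a:=z(T_a)$ and $Z_b:=z(T_b)$. For $t\in\FF_\ell$, the element $x=h+tn_a$ lies in $\calX$ and fixes $e_1$. The stabilizer of $a$ in $\Gamma$ acts transitively on the non-degenerate planes of $E$ that contain $e_1$, so $\pm x$ is determined by a separating curve disjoint from $a$. The same reasoning applies to $b$. Lemma~\ref{L:twelve} gives
\begin{equation}\label{E:fifteen}
Z_a(h+tn_a,h+tn_a)=Z_b(h+tn_b,h+tn_b)=\tfrac1{15}\qquad\text{for all }t\in\FF_\ell.
\end{equation}

Now suppose that $z(\tau)=0$. Since $T_a$ commutes with $\tau$, we have $(\tau-1)Z_a=(T_a-1)z(\tau)=0$. So the operator $Z_a$ commutes with $\tau$, and hence $Z_ae=\mu_ae$ for some scalar $\mu_a$. The form $B_a:=Z_a-\mu_a$ is $\tau$-invariant and has $e$ in its radical. For $w\in e^\perp$, we get $B_a(e',w)=B_a(e'+n,w)$, that is, $B_a(n,w)=0$.

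By \eqref{E:fifteen}, the value $B_a(h+tn_a,h+tn_a)$ is independent of $t$. Thus $B_a(n_a,n_a)=B_a(n_a,h)=0$. The vectors $e,h,n_a,n$ span $e^\perp$ because $j+k\neq0$, so $B_a(n_a,w)=0$ for all $w\in e^\perp$. Define $B_b$ in the same way. Since $i+k\neq0$, we likewise have $B_b(n_b,w)=0$ for all $w\in e^\perp$.

The twists $T_a$ and $T_b$ commute, so $(T_b-1)B_a=(T_a-1)B_b$. Evaluating both sides at $(e',n_b)$ gives
\[
B_a(n_b,n_b)=B_b(n_a,n_b)=0.
\]
The vectors $e,n,n_a,n_b$ span $e^\perp$ because $k\neq0$. So $B_a$ vanishes on $e^\perp\times e^\perp$. As an operator, $B_a$ therefore maps $\calQ$ into $e^\perp$, maps $e^\perp$ into $\FF_\ell e$, and kills $e$. It is nilpotent, so $0=\tr Z_a=5\mu_a$. Hence $Z_a(h,h)=B_a(h,h)=0$, which contradicts \eqref{E:fifteen}. \qed

\section{Proofs of Theorems~\ref{T:main} and \ref{T:explicit}}\label{S:main proof}

Under the assumptions of Theorem~\ref{T:explicit}, the multitwist attached to $\p$ has the form in Proposition~\ref{P:twists}(i) with $i+j=\delta_0$ and $k=\delta_1$. So that theorem follows from Propositions~\ref{P:reduction} and \ref{P:twists}.

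We now prove Theorem~\ref{T:main}. It is clear that (c) implies (b) and that (b) implies (a). Suppose that (a) holds. Over every finite extension of $K$, the Galois image on the $\ell$-adic Tate module then contains an open subgroup of $\Sp_4(\ZZ_\ell)$. So every endomorphism of $J_{\Kbar}$ acts on the Tate module as a scalar, and (d) follows.

Suppose that (d) holds. By a theorem of Serre \cite[no.~137, Th\'eor\`eme~3]{SerreIV}, for an abelian surface over a number field with geometric endomorphism ring $\ZZ$, the Galois image on the $\ell$-torsion is $\GSp_4(\FF_\ell)$ for all large $\ell$. Choose a place $\p$ at which the stable reduction of $X$ is singular, and let $\tau$ be the associated multitwist. Proposition~\ref{P:twists} shows that, for all large $\ell$, no essential cocycle modulo $\ell$ vanishes on $\tau$. Proposition~\ref{P:reduction} now gives (c). \qed

\section{Proof of Theorem~\ref{T:density}}\label{S:density}

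The map $\pi_1(U(\CC))\to\Gamma$ is surjective, since the standard generators of the braid group on six strands map to the twists about a chain of five curves. So $\pi_1(U)\to\pi_1(\calM_K)$ is surjective as well. For a squarefree integer $m$, let $\Gamma_m\subseteq\calA_m$ be the images of $\pi_1(\calM_{\Kbar})$ and $\pi_1(\calM_K)$ in $\prod_{\ell\mid m}\Out(\Pi_\ell)$.

\subsection{Small primes}

\begin{lemma}\label{L:HIT}
For fixed $m$, the group $\rho_{X_f}(\Gal_K)$ maps onto $\calA_m$ for all $f\in U(K)$ in a set of density $1$.
\end{lemma}
\begin{proof}
The kernel $N$ of $\calA_m\to\GL_4(\ZZ/m\ZZ)$ is a product of pro-$\ell$ groups with $\ell\mid m$. The group $\calA_m$ is generated by the finitely generated group $\Gamma_m$ and the Galois image of any one curve $X_f$. This Galois representation is unramified outside a finite set of places. A pro-$\ell$ extension of a number field with finitely many ramified places has finitely generated Galois group, by the Hermite--Minkowski theorem. So $\calA_m$ is finitely generated, and hence so is $N$.

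The Frattini subgroup of $N$ is therefore open, and it is contained in that of $\calA_m$. So surjectivity onto $\calA_m$ can be tested on one finite quotient. It fails only on a thin set, and thin sets have density $0$ \cite[Ch.~13]{SerreMW}.
\end{proof}

\subsection{Places with one node}

\begin{lemma}\label{L:node}
Let $\p$ be a place of odd residue characteristic. Let $f$ be a $\p$-integral polynomial of degree $5$ or $6$ whose leading coefficient is a unit and whose discriminant has valuation $1$. Then $y^2=f(x)$ has a stable model at $\p$ with exactly one node. This node is non-separating and has thickness $1$.
\end{lemma}
\begin{proof}
Over the strict henselization, factor $f$ according to the distinct roots of its reduction. A factor of degree $n$ has discriminant of valuation at least $n-1$, as one sees from the rank of its Sylvester matrix modulo $\p$. So all the factors are linear except for one quadratic factor, whose discriminant has valuation $1$. The model defined by $y^2=f(x)$ thus has an irreducible special fiber with one singular point. Near that point it is \'etale locally $uv=\varpi$.
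\end{proof}

\begin{lemma}\label{L:two places}
For all $f\in U(K)$ in a set of density $1$, there are two places of different residue characteristics that satisfy the assumptions of Lemma~\ref{L:node}.
\end{lemma}
\begin{proof}
The assumptions at $\p$ depend only on the image of $f$ in $\PP^7(\OO_K/\p^2)$. The discriminant is an absolutely irreducible polynomial in the coefficients. By the Lang--Weil estimate, its zero locus modulo $\p$ has $(1+o(1))N(\p)^6$ smooth points with non-zero leading coefficient. For a proportion $1-1/N(\p)$ of the lifts of such a point, the discriminant has valuation $1$. So the assumptions hold for a proportion $\omega_\p=(1+o(1))/N(\p)$ of the residue classes.

The points of $\PP^7(K)$ are equidistributed modulo every non-zero ideal, cf.~\cite[\S6]{Peyre}. Hence, for any set $\Sigma$ of odd places, the $f$ that fail the assumptions at every $\p\in\Sigma$ have upper density at most $\prod_{\p\in\Sigma}(1-\omega_\p)$. This is $0$ if $\sum_{\p\in\Sigma}1/N(\p)$ diverges. It remains to choose two such sets $\Sigma$ with no residue characteristic in common.
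\end{proof}

\subsection{Large primes}

We use the following result of Zywina \cite[Theorem~1.1]{Zywina}. Let $A$ be an abelian scheme of positive relative dimension over a non-empty open subvariety $U$ of $\PP^n_K$. Then there is a constant $C$ such that, for all $u\in U(K)$ in a set of density $1$, the image of $\Gal_K$ acting on the torsion points of $A_u$ has index at most $C$ in the image of $\pi_1(U)$.

Apply this to the Jacobians of the curves $X_f$. Take $f$ in the resulting set and in the set of Lemma~\ref{L:two places}, and take a prime $\ell>\max\{C,3\}$. The Galois image modulo $\ell$ meets $S$ in a subgroup of index less than $\ell$. An element of order $\ell$ acts trivially on the cosets of such a subgroup, and $S$ is generated by elements of order $\ell$. So the image contains $S$. One of our two places does not divide $\ell$, and it has $(\delta_0,\delta_1)=(1,0)$. By Theorem~\ref{T:explicit}, the curve $X_f$ is $\ell$-monodromically full.

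Lemma~\ref{L:HIT} takes care of the finitely many remaining primes. This proves the first assertion of Theorem~\ref{T:density}.

\subsection{End of the proof}

Put $G:=\rho_{X_f}(\Gal_K)\subseteq\calA_{30}\times\prod_{\ell\geq7}\calA_\ell$. After removing a set of density $0$, we may assume that $G$ maps onto each factor. The only non-abelian composition factor of $\calA_\ell$ is $\PSp_4(\FF_\ell)$ if $\ell$ is odd, and the alternating group of degree $6$ if $\ell=2$. These groups are pairwise non-isomorphic.

Take $\ell\geq7$, and let $N_\ell$ be the intersection of $G$ with the factor $\calA_\ell$. By Goursat's lemma, $\calA_\ell/N_\ell$ is a quotient of the projection of $G$ to the other factors. So $\PSp_4(\FF_\ell)$ is not a composition factor of $\calA_\ell/N_\ell$, nor of its normal subgroup $\Gamma_\ell/(\Gamma_\ell\cap N_\ell)$. It follows that $\Gamma_\ell\cap N_\ell$ maps onto $S$, and thus $\Gamma_\ell/(\Gamma_\ell\cap N_\ell)$ is a pro-$\ell$ group. It is trivial because $\Gamma$ has abelianization $\ZZ/10\ZZ$. Therefore $G\supseteq\prod_{\ell\geq7}\Gamma_\ell$.

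Let $N$ be the intersection of $G$ with the factor $\calA_{30}$. By Goursat's lemma again, $\calA_{30}/N$ is a quotient of a subgroup of $\prod_{\ell\geq7}\calA_\ell/\Gamma_\ell$. By Lemma~\ref{L:geometric part}, it has a pronilpotent normal subgroup of order prime to $30$ with abelian quotient. The abelian composition factors of $\calA_{30}$ all have order $2$, $3$ or $5$, so this normal subgroup is trivial. Thus $\calA_{30}/N$ is abelian, and
\[
G\supseteq[\Gamma_{30},\Gamma_{30}]\times\prod_{\ell\geq7}\Gamma_\ell.
\]
Let $\Delta$ be the image of $\pi_1(\calM_{\Kbar})$ in $\calA$. We have shown that $G$ contains the commutator subgroup of $\Delta$. Since $\calA=\Delta\,G$, the index $[\calA:G]=[\Delta:\Delta\cap G]$ divides $10$. \qed

\begin{thebibliography}{LSTX19}

\bibitem[AMO95]{AMO} M.~Asada, M.~Matsumoto and T.~Oda, \emph{Local monodromy on the fundamental groups of algebraic curves along a degenerate stable curve}, J. Pure Appl. Algebra \textbf{103} (1995).

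\bibitem[BMS67]{BMS} H.~Bass, J.~Milnor and J.-P.~Serre, \emph{Solution of the congruence subgroup problem for $\SL_n$ $(n\geq3)$ and $\Sp_{2n}$ $(n\geq2)$}, Publ. Math. IH\'ES \textbf{33} (1967).

\bibitem[Die02]{Dieulefait} L.~Dieulefait, \emph{Explicit determination of the images of the Galois representations attached to abelian surfaces with $\End(A)=\ZZ$}, Experiment. Math. \textbf{11} (2002).

\bibitem[Duk97]{Duke} W.~Duke, \emph{Elliptic curves with no exceptional primes}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{325} (1997).

\bibitem[FM12]{FM} B.~Farb and D.~Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem[FuM06]{FunkeMillson} J.~Funke and J.~Millson, \emph{Cycles with local coefficients for orthogonal groups and vector-valued Siegel modular forms}, Amer. J. Math. \textbf{128} (2006).

\bibitem[HM05]{HM} R.~Hain and M.~Matsumoto, \emph{Galois actions on fundamental groups of curves and the cycle $C-C^-$}, J. Inst. Math. Jussieu \textbf{4} (2005).

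\bibitem[Hal11]{Hall} C.~Hall, \emph{An open-image theorem for a general class of abelian varieties}, with an appendix by E.~Kowalski, Bull. Lond. Math. Soc. \textbf{43} (2011).

\bibitem[Hos11]{Hoshi11} Y.~Hoshi, \emph{Galois-theoretic characterization of isomorphism classes of monodromically full hyperbolic curves of genus zero}, Nagoya Math. J. \textbf{203} (2011).

\bibitem[Hos13]{Hoshi13} Y.~Hoshi, \emph{On a problem of Matsumoto and Tamagawa concerning monodromic fullness of hyperbolic curves: genus zero case}, Tohoku Math. J. \textbf{65} (2013).

\bibitem[KW09]{KW} C.~Khare and J.-P.~Wintenberger, \emph{Serre's modularity conjecture I, II}, Invent. Math. \textbf{178} (2009).

\bibitem[LSTX17]{LSTXlift} A.~Landesman, A.~Swaminathan, J.~Tao and Y.~Xu, \emph{Lifting subgroups of symplectic groups over $\ZZ/\ell\ZZ$}, Res. Number Theory \textbf{3} (2017).

\bibitem[LSTX19]{LSTX} A.~Landesman, A.~Swaminathan, J.~Tao and Y.~Xu, \emph{Surjectivity of Galois representations in rational families of abelian varieties}, Algebra Number Theory \textbf{13} (2019).

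\bibitem[MT00]{MT} M.~Matsumoto and A.~Tamagawa, \emph{Mapping-class-group action versus Galois action on profinite fundamental groups}, Amer. J. Math. \textbf{122} (2000).

\bibitem[Mes92]{Mess} G.~Mess, \emph{The Torelli groups for genus $2$ and $3$ surfaces}, Topology \textbf{31} (1992).

\bibitem[Oda97]{Oda} T.~Oda, \emph{Etale homotopy type of the moduli spaces of algebraic curves}, in Geometric Galois actions~1, Cambridge University Press, 1997.

\bibitem[Pey95]{Peyre} E.~Peyre, \emph{Hauteurs et mesures de Tamagawa sur les vari\'et\'es de Fano}, Duke Math. J. \textbf{79} (1995).

\bibitem[Ser68]{Serre68} J.-P.~Serre, \emph{Abelian $\ell$-adic representations and elliptic curves}, Benjamin, 1968.

\bibitem[Ser72]{Serre72} J.-P.~Serre, \emph{Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques}, Invent. Math. \textbf{15} (1972).

\bibitem[Ser97]{SerreMW} J.-P.~Serre, \emph{Lectures on the Mordell--Weil theorem}, third edition, Vieweg, 1997.

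\bibitem[Ser00]{SerreIV} J.-P.~Serre, \emph{\OE uvres. Collected papers IV}, Springer, 2000.

\bibitem[SGA1]{SGA1} A.~Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental}, Lecture Notes in Math. \textbf{224}, Springer, 1971.

\bibitem[Wat18]{Watanabe} T.~Watanabe, \emph{On the completion of the mapping class group of genus two}, J. Algebra \textbf{501} (2018).

\bibitem[Zyw19]{Zywina} D.~Zywina, \emph{Families of abelian varieties and large Galois images}, arXiv preprint (2019).

\end{thebibliography}

\end{document}
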